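\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Iq}{\mathcal A_Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\newcommand{\bG}{\mathbf G}
\newcommand{\etaa}{\bm\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\gr}{Gr}
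\DeclareMathOperator{\diam}{diam}

\title[Multiple valued graphs and the contraction principle]{Multiple valued graphs and the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the De Lellis--Spadaro reparametrization theorem for Lipschitz multiple valued graphs. The existence of the new parametrization and all its estimates follow from one elementary fact: a $Q$-valued map with small Lipschitz constant has exactly $Q$ fixed points, counted with multiplicity, and they depend in a Lipschitz way on the map. We also include a brief proof that multiple valued push-forwards commute with the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The graph of a function with small Lipschitz constant is still a graph when it is viewed from a slightly tilted plane, or from a slightly curved surface $\cM$. The classical proof is an application of Banach's contraction principle: the point where the graph meets a normal plane of $\cM$ solves a fixed point equation, and it moves in a Lipschitz way with the plane. For Almgren's $Q$-valued functions \cite{Alm,DS1} the corresponding statement is the reparametrization theorem of De Lellis and Spadaro \cite[Theorem 5.1]{DS2}, an ingredient in their construction of the center manifold \cite{DS4}. The difficulty is that a $Q$-valued graph may branch, so that the classical argument cannot be applied to one sheet at a time.

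In this note we show that it can be applied to all the sheets together. We prove a contraction principle for $Q$-valued maps which counts the fixed points and, in the same induction, compares the fixed points of two maps. Comparing two normal planes gives the Lipschitz bound for the new parametrization. Comparing a normal plane with a vertical one gives the three pointwise estimates of \cite{DS2}. Currents appear only at the end, where the area formula identifies the currents associated to the two parametrizations. We obtain the full statement, including the geometric rule of \cite[Lemma 5.4]{DS2}, with the factors $2\sqrt Q$ in the estimates replaced by $2$.

We know of two earlier proofs. The one in \cite{DS2} relies on a boundary formula for $Q$-valued graphs, the constancy theorem, slicing, and the Ambrosio--Kirchheim theory \cite{AK}; the estimates are then derived by separate arguments. The closest work to ours is Stuvard's \cite{Stu}, which avoids \cite{AK} by developing, after ideas of Allard, a theory of multiple valued sections of vector bundles, where Lipschitz continuity is encoded in two properties called coherence and vertical boundedness. Neither set of tools is needed here. Our definition of the parametrization through the multiplicities of the graph is suggested by \cite[Lemma 5.4]{DS2} and by the point of view of \cite{Stu}.

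The proof of the contraction principle combines two known devices: the passage to an attractor, as in Hutchinson \cite{Hut}, and the splitting of a $Q$-valued map across a gap in its values, as in \cite{Alm} and \cite[Proposition 1.6]{DS1}. For set-valued contractions, existence and stability of fixed points go back to Nadler \cite{Nad} and Lim \cite{Lim}. Those results do not keep track of multiplicities, which are the whole issue here.

Section \ref{s:push} fixes the notation and Section \ref{s:rep} proves the reparametrization theorem. Section \ref{s:bd}, which is independent of Section \ref{s:rep}, proves the boundary formula \cite[Theorem 2.1]{DS2}, a result going back to \cite{Alm}. The scheme used there, an induction on $Q$ combined with an interpolation between a map and its barycenter, is not new: Soultanis \cite{Sou} uses it for pull-backs of differential forms. We give a version that works up to the boundary of a Lipschitz manifold, and so replaces the cubical decompositions and the induction on the dimension in \cite{DS2}, which is also present in \cite[Appendix A]{Stu}. The Taylor expansions of \cite{DS2} are neither used nor discussed.

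\section{Sheets and push-forwards}\label{s:push}

For $K\subset\R^n$, we denote by $\Iq(K)$ the set of measures $T=\sum_{i=1}^Q\pt{y_i}$ with $y_i\in K$, where $\pt y$ is the Dirac mass at $y$. Thus $T(\{y\})$ is the multiplicity of $y$ in $T$. We set
\[
\cG\Big(\sum_i\pt{y_i},\sum_i\pt{z_i}\Big):=\min_{\pi}\Big(\sum_i|y_i-z_{\pi(i)}|^2\Big)^{1/2},
\]
the minimum being over all permutations, and $|T|:=\cG(T,Q\pt0)$. The barycenter $\etaa(T):=\frac1Q\sum_iy_i$ is a $1$-Lipschitz function of $T$. Derivatives are measured in the Hilbert--Schmidt norm.

An optimal matching of $S$ and $T$ moves no point by more than $\cG(S,T)$. This has the following consequence.
\begin{itemize}
\item[(S)] If $S,T\in\Iq(K_1\cup\dots\cup K_J)$ and the distances between the sets $K_j$ exceed $\cG(S,T)$, then $S(K_j)=T(K_j)$ and $\cG(S\res K_j,T\res K_j)\le\cG(S,T)$ for all $j$.
\end{itemize}
The next lemma is standard (cf.\ \cite[Lemma 1.1]{DS2}) and is needed to define the currents.

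\begin{lemma}[Sheets]\label{l:sheets}
Let $X\subset\R^d$ be a Borel set and $F:X\to\Iq(\R^n)$ a Lipschitz map.
\begin{itemize}
\item[(a)] If $F(x_0)=\sum_{j=1}^JQ_j\pt{y_j}$ with distinct $y_j$, then near $x_0$ we have $F=\sum_jF^j$, where the $F^j$ are $Q_j$-valued, have disjoint supports, and $\Lip(F^j)\le\Lip(F)$.
\item[(b)] $X$ has a countable Borel partition on each piece of which $F=\sum_{i=1}^Q\pt{F_i}$, with single valued maps $F_i$ (the \emph{sheets}) satisfying $\Lip(F_i)\le\Lip(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), restrict the measure $F(x)$ to small balls around the $y_j$ and use (S). By (a), the number $J(x)$ of points of $\spt F(x)$ is lower semicontinuous, hence Borel. Moreover, if $x$ is near $x_0$ and $J(x)=J(x_0)$, then each $F^j(x)$ is supported in a single point. So $F$ has sheets in a relative neighborhood of $x_0$ in its level set of $J$. Countably many such neighborhoods cover $X$.
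\end{proof}

Let $\Sigma\subset\R^d$ be an oriented $m$-dimensional Lipschitz submanifold and $F:\Sigma\to\Iq(\R^n)$ a Lipschitz map. For a smooth form $\omega$ on $\R^n$, define $F^*\omega:=\sum_iF_i^*\omega$ almost everywhere on each piece of the partition. Recall that two Lipschitz functions have the same differential a.e.\ on the set where they agree. It follows that $F^*\omega$ does not depend on the choice of sheets, that $(F+G)^*\omega=F^*\omega+G^*\omega$, and that
\begin{equation}\label{e:local}
F^*\omega=G^*\omega\qquad\text{a.e.\ on }\{F=G\}.
\end{equation}
The push-forward of \cite{DS2} is the current
\[
\bT_F(\omega):=\int_\Sigma F^*\omega,\qquad\omega\in\mathcal D^m(\R^n).
\]
The integral converges if $\cH^m(\Sigma)<\infty$, or if $F$ is \emph{proper}, meaning that $\{x:\spt F(x)\cap K\ne\emptyset\}$ is compact for every compact $K$. By the area formula, $\bT_F$ is integer rectifiable and invariant under orientation preserving bilipschitz changes of variable. Finally, for a $Q$-valued map $f$ we write $\gr(f):=\{(p,y):y\in\spt f(p)\}$, and $\bG_f$ is the push-forward through $p\mapsto\sum_i\pt{(p,f_i(p))}$.

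\section{Reparametrization of $Q$-valued graphs}\label{s:rep}

\begin{assumption}\label{a:setting}
Let $0<s<r<1$, and let $B_s\subset B_r$ be the open balls of $\R^m$ centered at the origin.
\begin{itemize}
\item[(M)] $\ph:B_s\to\R^n$ is of class $C^2$, $\Phi(x):=(x,\ph(x))$, and $\cM:=\Phi(B_s)$ is oriented by $\Phi$. The normal space of $\cM$ at $\xi$ is denoted by $\varkappa_\xi$.
\item[(U)] $\bU=\{\xi+v:\xi\in\cM,\ v\in\varkappa_\xi,\ |v|<\rho\}$ is a tubular neighborhood, so that each of its points has only one such representation. As in \cite{DS2}, the thickness $\rho$ is at least a fixed geometric constant $\rho_0>0$.
\end{itemize}
\end{assumption}

\begin{theorem}[Normal reparametrization]\label{t:main}
There are positive constants $c_0=c_0(Q,\frac rs,\rho_0)$ and $C=C(Q)$ such that the following holds. Let $\ph$, $\cM$, $\bU$ be as in Assumption \ref{a:setting}, and let $f:B_r\to\Iq(\R^n)$ satisfy
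\begin{equation}\label{e:hyp}
\|\ph\|_{C^2}+\Lip(f)\le c_0,\qquad\|\ph\|_{C^0}+\|f\|_{C^0}\le c_0r.
\end{equation}
Then the rule
\begin{equation}\label{e:rule}
F(\xi):=\sum_{(p,y)\in\gr(f)\cap(\xi+\varkappa_\xi)}f(p)(\{y\})\,\pt{(p,y)}
\end{equation}
defines a Lipschitz map $F:\cM\to\Iq(\bU)$ with $\bT_F=\bG_f\res\bU$. The normal displacement $N(\xi):=\sum_i\pt{F_i(\xi)-\xi}$ satisfies
\begin{equation}\label{e:lip}
\Lip(N)\le C\big(\|D^2\ph\|_{C^0}\|N\|_{C^0}+\|D\ph\|_{C^0}+\Lip(f)\big)
\end{equation}
and, for every $p\in B_s$,
\begin{gather}
\tfrac12|N(\Phi(p))|\le\cG\big(f(p),Q\pt{\ph(p)}\big)\le2|N(\Phi(p))|,\label{e:size}\\
|\etaa\circ N(\Phi(p))|\le C|\etaa\circ f(p)-\ph(p)|+C\Lip(f)\,|D\ph(p)|\,|N(\Phi(p))|.\label{e:mean}
\end{gather}
Moreover, if $p\in B_s$ and $(p,\etaa\circ f(p))=\xi+q$ with $\xi\in\cM$ and $q\in\varkappa_\xi$, then
\begin{equation}\label{e:spread}
\cG\big(N(\xi),Q\pt q\big)\le2\,\cG\big(f(p),Q\pt{\etaa\circ f(p)}\big).
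\end{equation}
\end{theorem}

The proof also gives $\Lip(N)\le Cc_0$, so the smallness of $\Lip(N)$ required in \cite{DS2} is obtained by decreasing $c_0$.

\subsection{A contraction principle}
A \emph{fixed point} of a map $g:K\to\Iq(K)$ is a point $y$ with $y\in\spt g(y)$. We record the fixed points, with their multiplicities, in the measure
\[
\Fix(g):=\sum_{y\in K}g(y)(\{y\})\,\pt y,
\]
whose total mass might a priori be zero or infinite.

\begin{proposition}[$Q$-valued contractions]\label{p:fix}
Let $K\subset\R^n$ be compact and nonempty, and let $g,h:K\to\Iq(K)$ have Lipschitz constants at most $\frac1{6Q}$. Then $\Fix(g)$ and $\Fix(h)$ belong to $\Iq(K)$, and
\begin{equation}\label{e:stab}
\cG\big(\Fix(g),\Fix(h)\big)\le6Q^{3/2}\delta,\qquad\text{where }\delta:=\max_{y\in K}\cG\big(g(y),h(y)\big).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $Q$, assuming the statement for all smaller positive integers (an empty assumption if $Q=1$). First we reduce to the case in which
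\begin{equation}\label{e:onto}
K=H(K),\qquad\text{where }H(E):=\bigcup_{y\in E}\big(\spt g(y)\cup\spt h(y)\big).
\end{equation}
The iterates $H^j(K)$ are decreasing nonempty compact sets which contain all the fixed points of $g$ and $h$. Their intersection $K'$ satisfies $H(K')\subset K'$. Conversely, if $z\in K'$, then $z\in H(\{y_j\})$ for some $y_j\in H^j(K)$, and a limit point $y$ of $(y_j)$ satisfies $y\in K'$ and $z\in H(\{y\})$. Replacing $K$ by $K'$ gives \eqref{e:onto}, leaves $\Fix(g)$ and $\Fix(h)$ unchanged, and does not increase $\delta$.

Set $\ell:=\diam K$ and $\eps:=\frac{\ell}{6Q}+\delta$. Any two members of the family
\[
\mathcal F:=\{g(y):y\in K\}\cup\{h(y):y\in K\}
\]
are at distance at most $\eps$. By \eqref{e:onto}, $K$ is therefore covered by the $Q$ closed balls of radius $\eps$ centered at the points of any one member of $\mathcal F$.

\smallskip
\noindent\emph{Case 1: $\ell>3Q\eps$.} Let $a$ be an endpoint of a diameter of $K$. The compact set $I:=\{|y-a|:y\in K\}\subset[0,\ell]$ contains $0$ and $\ell$, and is covered by $Q$ intervals of length $2\eps$. Hence $I+[0,\eps]$ has measure at most $3Q\eps<\ell$, and $I$ has a gap longer than $\eps$. This divides $K$ into two nonempty compact sets $K_1,K_2$ at distance greater than $\eps$.

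By (S), all members of $\mathcal F$ give the same mass $Q_j$ to $K_j$. We have $Q_1+Q_2=Q$, and $Q_1,Q_2\ge1$ by \eqref{e:onto}. Again by (S), the maps $g_j,h_j:K_j\to\mathcal A_{Q_j}(K_j)$ given by
\[
g_j(y):=g(y)\res K_j,\qquad h_j(y):=h(y)\res K_j
\]
have Lipschitz constants at most $\frac1{6Q}$ and satisfy $\cG(g_j,h_j)\le\delta$. Clearly $\Fix(g)=\Fix(g_1)+\Fix(g_2)$, and likewise for $h$. Since $Q_1^3+Q_2^3\le Q^3$, both assertions follow from the inductive hypothesis.

\smallskip
\noindent\emph{Case 2: $\ell\le3Q\eps$, that is, $\ell\le6Q\delta$.} If $g=h$, then $K$ is a single point $z$ and $\Fix(g)=Q\pt z$. Pairs of the form $(g,g)$ are thus settled in both cases, which proves the first assertion for every map. For a general pair, $\Fix(g)$ and $\Fix(h)$ are then elements of $\Iq(K)$, and their distance is at most $\sqrt Q\,\ell\le6Q^{3/2}\delta$.
\end{proof}

\begin{corollary}[Location of the fixed points]\label{c:fix}
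If $g:\R^n\to\Iq(\R^n)$ has Lipschitz constant $L\le\frac1{6Q}$, then $\Fix(g)\in\Iq(\R^n)$ and
\[
\cG\big(\Fix(g),g(z)\big)\le12\,Q^{3/2}L\;\cG\big(g(z),Q\pt z\big)\qquad\forall z\in\R^n.
\]
\end{corollary}

\begin{proof}
Set $R:=\cG(g(z),Q\pt z)$ and $K:=\{y:|y-z|\le2R\}$. Every $w\in\spt g(y)$ satisfies $|w-z|\le R+L|y-z|$. So $g$ maps $K$ into $\Iq(K)$, and all its fixed points lie in $K$. Apply Proposition \ref{p:fix} with the constant map $h\equiv g(z)$, for which $\Fix(h)=g(z)$ and $\delta\le2LR$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We require
\[
48\,Q^{3/2}c_0^2\le1,\qquad c_0^2\le1-\tfrac sr,\qquad2c_0\le\rho_0,
\]
and impose one more smallness condition, depending only on $Q$, in Step 4. Extend $f$ to $\overline B_r$ by continuity, and then to $\R^m$ by composing with the nearest point projection onto $\overline B_r$. This changes neither $\Lip(f)$ nor $\|f\|_{C^0}$.

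\medskip
\noindent\emph{Step 1. Existence.} For $x\in B_s$, the linear map $\nu_xw:=(-D\ph(x)^Tw,w)$ is an isomorphism of $\R^n$ onto $\varkappa_{\Phi(x)}$, and
\begin{equation}\label{e:nu}
|w|\le|\nu_xw|\le\tfrac32|w|.
\end{equation}
The normal plane through $\Phi(x)$ thus consists of the points
\[
\Phi(x)+\nu_x(y-\ph(x))=(X_x(y),y),\qquad X_x(y):=x-D\ph(x)^T(y-\ph(x)),\quad y\in\R^n.
\]
Such a point lies on the graph of $f$ exactly when $y$ is a fixed point of
\[
g_x:=f\circ X_x,\qquad\text{and}\qquad\Lip(g_x)\le\Lip(f)\,|D\ph(x)|\le c_0^2\le\tfrac1{6Q}.
\]
By Corollary \ref{c:fix}, $u(x):=\Fix(g_x)=\sum_{i=1}^Q\pt{u_i(x)}$ is a $Q$-point. The $u_i(x)$ are values of $f$, so $|u_i(x)-\ph(x)|\le c_0r$ and $|X_x(u_i(x))|<s+c_0^2r\le r$. Hence the extension of $f$ has created no new intersections, and \eqref{e:rule} defines a $Q$-valued map, with
\begin{equation}\label{e:N}
N(\Phi(x))=\sum_{i=1}^Q\pt{\nu_x(u_i(x)-\ph(x))}.
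\end{equation}
Each of these vectors has length at most $\frac32c_0r<\rho_0$. Therefore $F$ takes values in $\Iq(\bU)$.

\medskip
\noindent\emph{Step 2. The Lipschitz bound.} All the maps $g_x$ take values in $\Iq(K)$, where $K:=\{y:|y|\le\|f\|_{C^0}\}$. For $y\in K$ and $x,x'\in B_s$, \eqref{e:hyp} gives $|X_x(y)-X_{x'}(y)|\le(1+2c_0^2)|x-x'|$, and so
\[
\cG\big(g_x(y),g_{x'}(y)\big)\le2\Lip(f)\,|x-x'|.
\]
By Proposition \ref{p:fix}, $\Lip(u)\le12\,Q^{3/2}\Lip(f)$. Match $u(x)$ and $u(x')$ optimally, and set $w_i:=u_i(x)-\ph(x)$ and $w_i':=u_i(x')-\ph(x')$. From
\[
\nu_xw_i-\nu_{x'}w_i'=(\nu_x-\nu_{x'})w_i+\nu_{x'}(w_i-w_i'),
\]
together with \eqref{e:nu} and \eqref{e:N}, we obtain
\[
\Lip(N\circ\Phi)\le\|D^2\ph\|_{C^0}\|N\|_{C^0}+\tfrac32\Lip(u)+\tfrac32\sqrt Q\,\|D\ph\|_{C^0}\le Cc_0.
\]
Since $\Phi^{-1}$ is $1$-Lipschitz, \eqref{e:lip} follows.

\medskip
\noindent\emph{Step 3. The pointwise estimates.} Let $\xi=\Phi(x)$ and $q\in\varkappa_\xi$, and write $\xi+q=(p,z)$. Then $p=X_x(z)$, so $g_x(z)=f(p)$, and Corollary \ref{c:fix} reads
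\begin{equation}\label{e:key}
\cG\big(u(x),f(p)\big)\le\kappa\,\cG\big(f(p),Q\pt z\big),\qquad\kappa:=12\,Q^{3/2}\Lip(f)\,|D\ph(x)|\le\tfrac14.
\end{equation}
Thus $\cG(u(x),Q\pt z)$ lies between $\frac34$ and $\frac54$ times $\cG(f(p),Q\pt z)$. As $q=\nu_x(z-\ph(x))$, the points of $N(\xi)$ differ from $q$ by the vectors $\nu_x(u_i(x)-z)$, and \eqref{e:nu} yields
\[
\tfrac12\,\cG\big(f(p),Q\pt z\big)\le\cG\big(N(\xi),Q\pt q\big)\le2\,\cG\big(f(p),Q\pt z\big).
\]
When $z=\etaa\circ f(p)$ this gives \eqref{e:spread}. When $q=0$ we have $p=x$ and $z=\ph(p)$, and it gives \eqref{e:size}. Still with $q=0$, we have $\etaa\circ N(\xi)=\nu_p(\etaa\circ u(p)-\ph(p))$. Hence, by \eqref{e:key} and \eqref{e:size},
\[
|\etaa\circ N(\xi)|\le\tfrac32|\etaa\circ f(p)-\ph(p)|+\tfrac32\,\cG\big(u(p),f(p)\big)\le\tfrac32|\etaa\circ f(p)-\ph(p)|+3\kappa\,|N(\xi)|,
\]
which proves \eqref{e:mean}.

\medskip
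\noindent\emph{Step 4. The currents.} From now on $f$ is again defined only on $B_r$. The currents $\bT_F=\bT_{F\circ\Phi}$ and $\bG_f$ are both push-forwards of a ball through a map of the form
\[
G(x)=\sum_i\pt{(x,0)+V_i(x)},\qquad\spt G(x)\subset\gr(f),\qquad\Lip(V)<1;
\]
for $F\circ\Phi$ this follows from Step 2 if $c_0$ is small. Apply Lemma \ref{l:sheets}(b) to $V$, and let $\psi(x)=(x,0)+V_i(x)$ be one of the resulting sheets of $G$, defined on a piece $E$. The $\R^m$-component of $\psi$ is the identity plus a contraction, so it is injective and has positive Jacobian a.e. By the area formula,
\[
\int_E\psi^*\omega=\int_{\psi(E)}\langle\omega,\vec\tau\rangle\,d\cH^m,
\]
where $\vec\tau$ is the unit tangent $m$-vector of $\psi(E)$ with $\langle\vec\tau,e_1\wedge\dots\wedge e_m\rangle>0$. The tangent planes of $\psi(E)$ agree a.e.\ with those of the rectifiable set $\gr(f)$. So $\vec\tau$ depends, up to null sets, only on the point of $\gr(f)$, and not on the sheet or on $G$. Summing over all sheets and pieces,
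\[
\bT_G(\omega)=\int_{\gr(f)}\langle\omega,\vec\tau\rangle\,\theta_G\,d\cH^m,\qquad\theta_G(P):=\sum_xG(x)(\{P\}).
\]
For $\bG_f$, the multiplicity at $P=(p,y)$ is $f(p)(\{y\})$. For $\bT_F$ it vanishes outside $\bU$. If $P\in\bU$, write $P=\xi+v$ as in (U). By Step 1 and the uniqueness of this representation, only $F(\xi)$ can contain $P$, and by \eqref{e:rule} its multiplicity there is $f(p)(\{y\})$. Hence $\bT_F=\bG_f\res\bU$.\qed

\begin{remark}[Tilted planes]
Let $\pi$ be an $m$-plane close to $\pi_0=\R^m\times\{0\}$. It is the graph of a linear map $\ph$ with $|D\ph|\le C|\pi-\pi_0|$, where now $C=C(Q,m,n)$, and we may take $\rho=\infty$. The restriction $g$ of $N$ to the ball $B_s(\pi)\subset\cM$ takes values in $\Iq(\pi^\perp)$, and $\bG_g$ is the restriction of $\bG_f$ to the cylinder $B_s(\pi)+\pi^\perp$. By \eqref{e:size} and \eqref{e:lip},
\[
\|g\|_{C^0}\le Cr|\pi-\pi_0|+C\|f\|_{C^0},\qquad\Lip(g)\le C|\pi-\pi_0|+C\Lip(f).
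\]
This is \cite[Proposition 5.2]{DS2}.
\end{remark}

\section{The boundary formula}\label{s:bd}

\begin{theorem}[Stokes' theorem for $Q$-valued maps]\label{t:bd}
Let $\Sigma\subset\R^d$ be an oriented $m$-dimensional Lipschitz submanifold with Lipschitz boundary, and let $F:\Sigma\to\Iq(\R^n)$ be proper and Lipschitz. Then $\partial\bT_F=\bT_{F|_{\partial\Sigma}}$.
\end{theorem}

We use the classical single valued case \cite[4.1.14]{Fed} in the following form: if $\Psi$ is a Lipschitz map on an $m$-dimensional cube $W$ and $\alpha$ is a smooth $(m-1)$-form on the target, then $\int_W\Psi^*d\alpha=\int_{\partial W}(\Psi|_{\partial W})^*\alpha$.

\begin{proof}
Fix $\omega\in\mathcal D^{m-1}(\R^n)$. Given a Lipschitz $Q$-valued map $G$ on a relatively open subset of $\Sigma$, and a Lipschitz function $\chi$ with compact support in that subset, set
\[
\mathcal E(G,\chi):=\int_\Sigma\big(d\chi\wedge G^*\omega+\chi\,G^*d\omega\big)-\int_{\partial\Sigma}\chi\,(G|_{\partial\Sigma})^*\omega.
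\]
We claim that $\mathcal E(G,\chi)=0$. The theorem follows by taking $G=F$ and $\chi=1$ near the compact set $\{x:\spt F(x)\cap\spt\omega\ne\emptyset\}$.

The expression $\mathcal E$ is additive in $G$ and linear in $\chi$, so by a partition of unity the claim is local. For $Q=1$ it is the classical formula, applied in a bilipschitz chart to $\Psi=(\chi,G)$ and to the form $\alpha=t\,\omega$ on $\R\times\R^n$, where $t$ is the first coordinate.

Let $Q\ge2$ and assume the claim for maps with fewer values. Put $b:=\etaa\circ G$, $v:=\sum_i\pt{G_i-b}$ and $\sigma:=|v|$; these maps are Lipschitz. For $\eps>0$ define
\[
\lambda:=\min\big\{1,(\sigma/\eps-1)^+\big\},\qquad G_\eps:=\sum_i\pt{b+\lambda\,(G_i-b)}.
\]
The Lipschitz constant of $G_\eps$ is bounded independently of $\eps$. Indeed, write $\lambda v$ for $\sum_i\pt{\lambda(G_i-b)}$. If $\sigma(x)\le\sigma(x')$, then
\[
\cG\big(\lambda v(x),\lambda v(x')\big)\le|\lambda(x)-\lambda(x')|\,\sigma(x)+\cG\big(v(x),v(x')\big)\le3\,\cG\big(v(x),v(x')\big),
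\]
because the term $|\lambda(x)-\lambda(x')|\,\sigma(x)$ vanishes if $\sigma(x)\ge2\eps$ and is at most $2|\sigma(x)-\sigma(x')|$ otherwise.

Near a point where $\sigma=0$ we have $G_\eps=Q\pt b$. Near a point where $\sigma>0$, Lemma \ref{l:sheets}(a) writes $G$ as a sum of Lipschitz maps with fewer values. Applying $y\mapsto b+\lambda(y-b)$ to each summand does the same for $G_\eps$. By locality and the inductive hypothesis, $\mathcal E(G_\eps,\chi)=0$.

Finally, $G_\eps=G$ on $\spt\chi$ outside the set $Z_\eps:=\{0<\sigma<2\eps\}\cap\spt\chi$. Using \eqref{e:local} on $\Sigma$ and on $\partial\Sigma$, and the uniform Lipschitz bound, we get
\[
|\mathcal E(G,\chi)|=|\mathcal E(G,\chi)-\mathcal E(G_\eps,\chi)|\le C\,\cH^m(Z_\eps)+C\,\cH^{m-1}(Z_\eps\cap\partial\Sigma),
\]
with $C$ independent of $\eps$. Both measures are finite, and $Z_\eps$ decreases to the empty set as $\eps\downarrow0$. This proves the claim.
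\end{proof}

\end{document}
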